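\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Lieb-Thirring inequalities on arbitrary metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the weights for which a Lieb-Thirring or
Cwikel-Lieb-Rozenblum inequality holds on a metric tree. No symmetry is
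required of the tree, the weight or the potential. For power weights on
regular trees this gives the exact range of exponents, including an
endpoint left open by Ekholm, Frank and Kova\v r\'{\i}k. We also find
the exact ranges for trees and graphs of which only the growth is
known. The proofs rest on a two-sided estimate for eigenvalue moments
with constants independent of the tree.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space the negative eigenvalues of a Schr\"odinger operator
obey the Lieb-Thirring inequality
\begin{equation*}
\tr(-\Delta-V)_-^\gamma\le L_{\gamma,d}\int_{\R^d}V_+^{\gamma+\frac d2}\,dx,
\end{equation*}
and the dimension decides which moments are admissible: $\gamma\ge1/2$
for $d=1$, $\gamma>0$ for $d=2$ and $\gamma\ge0$ for $d\ge3$; see
\cite{LT,Cw,L,R,W}. For $\gamma=0$ the left side counts the eigenvalues
and one speaks of the Cwikel-Lieb-Rozenblum (CLR) bound.

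In this paper we determine what replaces these conditions on a metric
tree $\Gamma$. Let $|x|$ be the distance from the root, and let
$g_0(t):=\#\{x:|x|=t\}$ be the branching function. Ekholm, Frank and
Kova\v r\'{\i}k \cite{EFK} studied \emph{regular} (radially symmetric)
trees of \emph{global dimension} $d$, meaning that $g_0(t)$ is
comparable to $(1+t)^{d-1}$. For \emph{symmetric} potentials, those
depending on $|x|$ only, they proved inequalities
\begin{equation}\label{eq:lt}
\tr(-\Delta-V)_-^\gamma\le C\int_\Gamma V_+^{\gamma+\frac{1+a}2}\,(1+|x|)^a\,dx,
\qquad a\ge0,
\end{equation}
see \cite[Thm.~2.7]{EFK}, where the weight is written as
$g_0^{a/(d-1)}$. Their conditions on $\gamma$ are optimal except
possibly in the case
\begin{equation}\label{eq:open}
1\le d<2,\qquad a>d-1,\qquad \gamma=(1+a)\,\frac{2-d}{2d},
\end{equation}
which they left open \cite[Rem.~2.11]{EFK}.

Two later papers admit non-symmetric potentials, still on regular
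trees. Solomyak \cite{S2}, building on \cite{NS}, treated $\gamma=0$
and refined the bounds to weak $L_p$ spaces. Frank and Kova\v r\'{\i}k
\cite{FK} used heat kernels to prove two-term inequalities, in which
small values of $V$ enter as in \eqref{eq:lt} with $a=d-1$. On general
trees \eqref{eq:lt} is known for $a=0$, $\gamma\ge1/2$ and for
$\gamma>(1+a)/2$ \cite[Thms.~2.1 and~3.1]{EFK}, ranges which do not
improve with the growth of the tree. There are also estimates for the
number of eigenvalues \cite{NS,EHL,S1} and sharp constants in the
unweighted case for $\gamma\ge2$ \cite{DH}.

Our main result is a necessary and sufficient condition for
\begin{equation}\label{eq:ltw}
\tr(-\Delta-V)_-^\gamma\le C\int_\Gamma V_+^p\,w\,dx
\end{equation}
to hold for all $V$. The tree, the weight $w$ and the exponents are
arbitrary. The condition is an explicit test on the Green function, and
it gives the best constant up to a factor depending only on $p$.

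From this we obtain the exact range of \eqref{eq:lt} on regular trees.
In the case \eqref{eq:open} the inequality holds for all potentials if
$d>1$ and fails if $d=1$. We also show that regularity cannot simply be
deleted from the theorem of \cite{EFK}, and we find exactly which of
the inequalities survive without it. For $d>1$ the smallest moment that
can be estimated on all trees without dead ends and with $g_0(t)$ of
order $t^{d-1}$ is $1/(2d)$. On all metric graphs whose balls have
volume of order $t^d$ it is $1/(d+1)$.

Behind these results is an upper and lower bound for the moments of a
given potential. We cut the tree by a stopping rule which depends on
$V$ but not on the energy, and show that each piece accounts for at
most one eigenvalue. Partitions adapted to the potential were used by
Weidl \cite{W} and, for two-sided bounds in Euclidean space, by
Netrusov and Weidl \cite{NW}. On trees they serve in \cite{EHL,S1} to
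count eigenvalues at a fixed energy. Our stopping rule comes from the
testing condition of Arcozzi, Rochberg and Sawyer \cite{ARS} for
Hardy's inequality on trees; see also \cite{EHP}. The passage from
Sobolev inequalities to eigenvalue bounds has been studied abstractly
in \cite{LS,FLS}. For $\gamma>0$ the result of \cite{FLS} requires an
arbitrarily small increase of $\gamma$, which we have to avoid.

\section{Main results and discussions}

\subsection{Preliminaries}

All metric graphs are connected and unbounded and have a distinguished
vertex $o$, the root. Each bounded set meets only finitely many edges.
Edges may be half-lines. We put $|x|:=\dist(x,o)$ and $\br x:=1+|x|$.
A \emph{dead end} is a vertex of degree one other than $o$. On a tree,
$[x,y]$ is the path from $x$ to $y$,
$$
\Gamma_x:=\{y:\ x\in[o,y]\},
$$
and derivatives are taken away from the root. Functions are
real-valued. The constants implicit in $\lesssim$ and $\asymp$ may
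depend on the graph and the exponents.

The Laplacian with Kirchhoff conditions (Neumann conditions at vertices
of degree one) is defined through the forms
$$
\E_\tau[u]:=\int_\Gamma(|u'|^2+\tau u^2)\,dx,\qquad u\in H^1(\Gamma),\quad\tau>0.
$$
We write $\E_\tau[u;X]$ if the integral is taken over $X$ only. The
compactly supported functions form a dense subspace $H^1_c(\Gamma)$.
The Green function $G_\tau(x,y)$ is the integral kernel of
$(-\Delta+\tau)^{-1}$, that is, the reproducing kernel of $\E_\tau$.

For locally integrable $V$ let $N(\tau,V)$ be the maximal dimension of
a subspace of $H^1_c(\Gamma)$ on which $\E_\tau[u]-\int Vu^2$ is
negative definite. Put
$$
E_j(V):=\sup\{\tau>0:N(\tau,V)\ge j\},\qquad
\tr(-\Delta-V)_-^\gamma:=\sum_{E_j>0}E_j(V)^\gamma,
$$
with $\sup\emptyset=0$. If $V_+$ is relatively form compact, the
non-zero numbers $-E_j$ are the negative eigenvalues of $-\Delta-V$. We
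call $V$ \emph{simple} if it is non-negative, bounded and compactly
supported. If simple potentials $V_n$ increase to $V_+$, then
\begin{equation}\label{eq:approx}
E_j(V)\le E_j(V_+)=\lim_{n\to\infty}E_j(V_n),
\end{equation}
since the forms converge on finite-dimensional subspaces of
$H^1_c(\Gamma)$.

\subsection{Eigenvalue estimates on trees}

Let $w:\Gamma\to(0,\infty)$ be measurable. For $1<p<\infty$ and
$p'=p/(p-1)$ we define
\begin{equation}\label{eq:M}
M(\tau):=\sup_{x\in\Gamma}\frac1{G_\tau(x,x)}
\left(\int_{\Gamma_x}G_\tau(x,y)^{2p'}w(y)^{1-p'}\,dy\right)^{1/p'},
\end{equation}
and for $p=1$ we put $M(\tau):=\esssup_x G_\tau(x,x)/w(x)$.

\begin{theorem}[\textbf{LT and CLR bounds for arbitrary trees}]\label{criterion}
Let $\Gamma$ be a metric tree, $1\le p<\infty$ and
$c_p:=(19200\,p)^p$. Then for all $V$
\begin{equation}\label{eq:master}
\sum_{E_j>0}M(E_j(V))^{-p}\le c_p\int_\Gamma V_+^p\,w\,dx.
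\end{equation}
For $\gamma\ge0$, inequality \eqref{eq:ltw} holds for all $V$ if and
only if
$$
M_\gamma:=\sup_{\tau>0}\tau^\gamma M(\tau)^p<\infty,
$$
and its best constant satisfies $M_\gamma\le C\le c_pM_\gamma$.
\end{theorem}

For $0<p<1$ inequality \eqref{eq:ltw} fails for every weight, see Lemma
\ref{necessary}. We turn to power weights, first on trees all of whose
branches grow at the same rate.

\begin{definition}
A tree has \emph{uniform dimension} $d\ge1$ if
$$
\#\{y\in\Gamma_x:|y|=t\}\asymp\left(\frac{1+t}{\br x}\right)^{d-1}
\qquad\text{for all }x\in\Gamma,\ t\ge|x|.
$$
\end{definition}

On a regular tree the left side equals $g_0(t)/g_0(|x|)$. Hence every
regular tree of global dimension $d$ has uniform dimension $d$.

\begin{theorem}[\textbf{Trees of uniform dimension}]\label{uniform}
Let $\Gamma$ have uniform dimension $d\ge1$ and let $a,\gamma\ge0$.
Then \eqref{eq:lt} holds for all $V$ if and only if
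\begin{equation}\label{eq:range}
\gamma\ge\max\left\{\frac{1-a}2,\ (1+a)\,\frac{2-d}{2d}\right\}
\end{equation}
and neither of the following two cases occurs:
$$
d=2,\ \gamma=0;\qquad\qquad d=1,\ a>0,\ \gamma=\frac{1+a}2.
$$
Whenever \eqref{eq:lt} fails, it fails already for symmetric $V$.
\end{theorem}

Next we prescribe only the growth seen from the root. The constant in
\eqref{eq:lt} may depend on the graph.

\begin{theorem}[\textbf{Trees and graphs without regularity}]\label{irregular}
Let $d>1$ and $a,\gamma\ge0$.
\begin{enumerate}
\item Inequality \eqref{eq:lt} holds for all $V$ on every tree without
dead ends with $g_0(t)\asymp(1+t)^{d-1}$ if and only if
$$
\gamma\ge\max\left\{\frac{|1-a|}2,\ \frac{1+a}{2(2d-1)}\right\},
\qquad (a,\gamma)\ne\left(\frac d{d-1},\frac1{2(d-1)}\right).
$$
\item Inequality \eqref{eq:lt} holds for all $V$ on every metric graph
with $\vol\{|x|<t\}\asymp t^d$, $t\ge1$, if and only if
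$$
a\le1,\qquad\gamma\ge\max\left\{\frac{1-a}2,\ \frac{1+a}{2d}\right\},
\qquad(a,\gamma)\ne\left(1,\frac1d\right).
$$
\end{enumerate}
Each class contains a single graph on which \eqref{eq:lt} fails for all
other $(a,\gamma)$.
\end{theorem}

\subsection{Discussion}

\begin{remark}[\textbf{The endpoint}]
In \cite{EFK} the tree inequality is deduced from a half-line
inequality which is false in the case \eqref{eq:open}
\cite[Thm.~2.18]{EFK}. The difference is visible in \eqref{eq:M}. For
$w=\br x^a$ and $p=\gamma+(1+a)/2=(1+a)/d$ one has
$w^{1-p'}=\br x^{-d-(d-1)/(p-1)}$, and this is integrable over the tree
exactly when $d>1$. The endpoint inequality has the correct order in
the weak coupling limit, where $E_1(\alpha V)$ is of order
$\alpha^{2/(2-d)}$ \cite{K}.
\end{remark}

\begin{remark}[\textbf{Dimension two}]\label{log}
Inequality \eqref{eq:master} also gives a substitute for the missing
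CLR bound. On a tree of uniform dimension $2$ one has, for all $p\ge1$,
$$
\sum_{E_j>0}\big(\log(2+E_j^{-1})\big)^{-p}\lesssim\int_\Gamma V_+^p\,\br x^{2p-1}\,dx,
$$
see Subsection \ref{sec:uniform}. Logarithmic bounds of this kind in
the plane are due to Kova\v r\'{\i}k, Vugalter and Weidl \cite{KVW}.
\end{remark}

\begin{remark}[\textbf{Graphs with cycles}]
The proof of Theorem \ref{criterion} allows one to replace $\Gamma_x$
by $\Gamma$ in \eqref{eq:M}. The criterion then makes sense on any
graph, but it is no longer sufficient. On the cubic lattice with unit
edges take $w=1$, $p=2$ and $\gamma=0$. The classical bounds
$G_\tau(x,x)\lesssim1$ and
$G_\tau(x,y)\lesssim G_\tau(x,x)(1+\dist(x,y))^{-1}$ give
$M_0<\infty$. But $u=(1-|x|/n)_+$ has $\int u^4\asymp n^3$ and
$\int|u'|^2\asymp n$, so \eqref{eq:ltw} fails by Lemma \ref{necessary}.
\end{remark}

\begin{remark}[\textbf{Constants}]
Our numerical constants are far from optimal, and we do not determine
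the sharp constant in \eqref{eq:ltw}.
\end{remark}

\subsection{A two-sided estimate}

Let $V$ be a simple potential on a tree, and fix
$$
\eps:=\frac1{400},\qquad\delta:=\frac\eps4=\frac1{1600}.
$$
For a compact subtree $A$ let $x_A$ be its point closest to $o$, and
put $\rho_A(x):=\int_{A\cap\Gamma_x}V\,dy$.

\begin{definition}
An \emph{adapted partition} is a family of compact subtrees
$A_0,\dots,A_n$ which cover the support of $V$, overlap in only
finitely many points, and each satisfy
\begin{equation}\label{eq:test}
\int_{A\cap\Gamma_x}\rho_A^2\,dy\le\eps\,\rho_A(x)\qquad\text{for all }x\in A.
\end{equation}
For $A\ne A_0$ we require in addition that
\begin{equation}\label{eq:sat}
\int_A\rho_A^2\,dy=\eps\int_AV\,dy>0.
\end{equation}
\end{definition}

If $\int_AV>0$, the function
$$
\Psi_A(\tau):=\Big(\int_AV\,dx\Big)^{-1}\iint_{A\times A}V(x)\,G_\tau(x,y)\,V(y)\,dx\,dy
$$
is continuous and decreases strictly to zero. Let $e_A>0$ be the
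solution of $\Psi_A(e_A)=\delta$. If there is none, or if $\int_AV=0$,
we put $e_A:=0$.

\begin{theorem}[\textbf{Two-sided bounds}]\label{twosided}
Every simple potential $V$ on a metric tree has an adapted partition.
For any such partition and all $\tau>0$,
\begin{align}
N(\tau,V)&\le\#\{A:\ e_A>\tau\},\label{eq:upper}\\
\#\{A:\ \tau<e_A\le2\tau\}&\le6400\,N(\tau,3200\,V).\label{eq:lower}
\end{align}
Consequently, for all $\gamma>0$,
\begin{equation}\label{eq:twosided}
\tr(-\Delta-V)_-^\gamma\le\sum_Ae_A^\gamma
\le\frac{6400}{1-2^{-\gamma}}\,\tr(-\Delta-3200\,V)_-^\gamma.
\end{equation}
\end{theorem}

By \eqref{eq:upper}, $E_j(V)$ is at most the $j$-th largest of the
numbers $e_A$. This bound on each single eigenvalue is what allows us
to reach the endpoint cases.

\subsection{Outline of the paper}

Theorem \ref{twosided} is proved in Section \ref{sec:general}. In
Section \ref{sec:sobolev} we combine it with a weighted Sobolev
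inequality and obtain Theorem \ref{criterion}. In Section
\ref{sec:growth} we evaluate the criterion for power weights, which
gives Theorems \ref{uniform} and \ref{irregular}.

\section{Eigenvalue estimates on general metric trees}\label{sec:general}

\subsection{The Green function}

We collect some standard facts. Fix $\tau=\kappa^2$ with $\kappa>0$ and
put
$$
h_x:=\frac{G_\tau(x,\cdot)}{G_\tau(x,x)},\qquad h:=h_o,\qquad m:=-\frac{h'}h,
\qquad R(x):=G_\tau(o,o)+\int_{[o,x]}\frac{dy}{h^2}.
$$

\begin{lemma}\label{green}
On any metric tree the following holds.
\begin{enumerate}
\item One has $0<h_x\le1$ and $\E_\tau[h_x]=1/G_\tau(x,x)$. Moreover,
$h_x=h/h(x)$ on $\Gamma_x$, and if $x$ is not a vertex, then
$$
m(x)=\min\{\E_\tau[u;\Gamma_x]:u(x)=1\}\ge0.
$$
\item For all $u\in H^1(\Gamma)$,
\begin{equation}\label{eq:gsr}
\E_\tau[u]=\int_\Gamma|u'+mu|^2\,dx+\frac{u(o)^2}{G_\tau(o,o)}.
\end{equation}
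\item $G_\tau(x,x)=h(x)^2R(x)\le G_\tau(o,o)+|x|$.
\item $G_\tau(x,x)\le1/\kappa$. If there are no dead ends, then
$m\ge\kappa$ and
\begin{equation}\label{eq:sphere}
\kappa\sum_{y\in\Gamma_x,\,|y|=t}u(y)^2\le\E_\tau[u;\Gamma_x],\qquad t\ge|x|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the reproducing property, $G_\tau(x,x)=\sup_uu(x)^2/\E_\tau[u]$,
and $h_x$ is the unique minimizer of $\E_\tau$ subject to $u(x)=1$.
Truncation gives $0\le h_x\le1$. Away from $x$ we have $h_x''=\tau h_x$
and the Kirchhoff conditions. So the zero set of $h_x$ is open and
closed, and hence empty. The restrictions of $h_x$ and $h/h(x)$ to
$\Gamma_x$ both minimize $\E_\tau[u;\Gamma_x]$ subject to $u(x)=1$, and
therefore agree. Integration by parts shows that the minimum is $m(x)$.

(2) For $u\in H^1_c(\Gamma)$ the reproducing property gives
$\int(h'(u^2/h)'+\tau u^2)=u(o)^2/G_\tau(o,o)$. Subtract this from
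$\E_\tau[u]$ and use $|u'|^2-h'(u^2/h)'=|u'+mu|^2$. The general case
follows by density.

(3) If $u=hf$, then $u'+mu=hf'$. By \eqref{eq:gsr} and the Schwarz
inequality, $f(x)^2\le R(x)\E_\tau[u]$, with equality for
$f(y)=G_\tau(o,o)+\int_{[o,x]\cap[o,y]}h^{-2}$. The upper bound follows
since $h\le1$ and $h$ decreases away from $o$.

(4) On any ray $X$ starting at $y$ one has
$\kappa u(y)^2\le2\kappa\int_X|uu'|\le\E_\tau[u;X]$. Such a ray always
exists. Without dead ends it can be chosen in $\Gamma_y$, and the sets
$\Gamma_y$ with $|y|=t$ are disjoint.
\end{proof}

\subsection{Adapted partitions}

In the rest of this section $V$ is simple.

\begin{lemma}\label{exist}
An adapted partition exists.
\end{lemma}

\begin{proof}
Start with a compact subtree $T$ containing $o$ and the support of $V$,
and put
$$
D(x):=\int_{T\cap\Gamma_x}(\rho_T^2-\eps V)\,dy,\qquad x\in T.
$$
The value $D(x)$ is the sum of the limits of $D$ at $x$ along the
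outgoing directions. For $x\ne o$ it is also the limit along $[o,x)$.

If $D\le0$ on $T$, we put $A_0:=T$ and stop. Otherwise choose $x$ in
the closure of $\{D>0\}$ with $|x|$ maximal, and let
$A:=T\cap\Gamma_x$. Then $D\le0$ on $A\setminus\{x\}$, hence also at
$x$. So $x$ is a limit of points $y\in[o,x)$ with $D(y)>0$, and
$D(x)=0$. Moreover $\rho_T(x)>0$, because otherwise
$$
D(y)\le\dist(y,x)\,\rho_T(y)^2-\eps\rho_T(y)\le0
$$
for all $y\in[o,x)$ close to $x$. Since $\rho_A=\rho_T$ on $A$, the
subtree $A$ satisfies \eqref{eq:test} and \eqref{eq:sat}.

We add $A$ to the family and repeat the step with
$(T\setminus A)\cup\{x\}$ in place of $T$. By \eqref{eq:sat} each
removed subtree has volume at least $\eps/\int_\Gamma V$, so the
procedure terminates.
\end{proof}

For a piece $A$ we write $\|f\|_A^2:=\int_Af^2$ and
$\|f\|_{V,A}^2:=\int_AVf^2$. If $F$ is absolutely continuous on $A$
with $F(x_A)=0$ and $W$ is integrable, then by Fubini's theorem
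\begin{equation}\label{eq:fubini}
\int_AWF\,dx=\int_AF'(x)\int_{A\cap\Gamma_x}W\,dy\,dx.
\end{equation}
The next lemma is a continuous version of the testing theorem of
\cite{ARS}.

\begin{lemma}\label{hardy}
If $A$ satisfies \eqref{eq:test}, then
$\|f\|_{V,A}\le2\sqrt\eps\,\|f'\|_A$ for all $f\in H^1(A)$ with
$f(x_A)=0$.
\end{lemma}

\begin{proof}
We use \eqref{eq:fubini} with $F=f^2$. For $W=\rho_A^2$ it gives,
together with \eqref{eq:test},
$\|\rho_Af\|_A^2\le2\eps\int_A\rho_A|ff'|$. Hence
$\|\rho_Af\|_A\le2\eps\|f'\|_A$. For $W=V$ it gives
$\|f\|_{V,A}^2\le2\|\rho_Af\|_A\|f'\|_A\le4\eps\|f'\|_A^2$.
\end{proof}

The main step is to remove the condition at $x_A$ when $e_A\le\tau$. We
shall use that
\begin{equation}\label{eq:psi}
\Psi_A(\tau)\int_AV\,dx=\sup_{v\in H^1(\Gamma)}\frac{(\int_AVv\,dx)^2}{\E_\tau[v]}.
\end{equation}

\begin{lemma}\label{local}
Let $A\ne A_0$ and $e_A\le\tau$. Then for all $u\in H^1(\Gamma)$
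$$
\|u\|_{V,A}^2\le164\,\eps\left(\|u'\|_A^2+\|u'+mu\|_A^2\right).
$$
\end{lemma}

\begin{proof}
Put $\mu:=\int_AV$ and $k:=h/h(x_A)$, so that $0<k\le1$ on $A$. We
first show that
\begin{equation}\label{eq:far}
\|1-k\|_{V,A}\ge\tfrac14\sqrt\mu.
\end{equation}
Define $\varphi(y):=\int_{[o,y]\cap A}\rho_A$ for $y\in\Gamma$. This
function is bounded, vanishes at $o$ and $x_A$, and has derivative
$\rho_A\chi_A$. By \eqref{eq:fubini}, \eqref{eq:sat} and Lemma
\ref{hardy},
$$
\int_AV\varphi\,dx=\|\rho_A\|_A^2=\eps\mu,\qquad\|\varphi\|_{V,A}\le2\eps\sqrt\mu.
$$
The product $k\varphi$ lies in $H^1(\Gamma)$, and \eqref{eq:gsr} gives
$\E_\tau[k\varphi]=\|k\rho_A\|_A^2\le\eps\mu$. Since
$\Psi_A(\tau)\le\delta$, formula \eqref{eq:psi} yields
$\int_AVk\varphi\le\sqrt{\delta\eps}\,\mu=\eps\mu/2$. Therefore
$$
\frac{\eps\mu}2\le\int_AV(1-k)\varphi\,dx\le2\eps\sqrt\mu\,\|1-k\|_{V,A},
$$
which is \eqref{eq:far}.

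Now let $c:=u(x_A)$. For $y\in A$,
$$
|u(y)-ck(y)|=\left|\int_{[x_A,y]}\frac{h(y)}{h(z)}(u'+mu)(z)\,dz\right|
\le\int_{[x_A,y]}|u'+mu|\,dz.
$$
Lemma \ref{hardy}, applied to the right side and to $u-c$, gives
$$
\|u-ck\|_{V,A}\le2\sqrt\eps\,\|u'+mu\|_A,\qquad
\|u-c\|_{V,A}\le2\sqrt\eps\,\|u'\|_A.
$$
These two functions differ by $c(1-k)$, so \eqref{eq:far} implies
$|c|\sqrt\mu\le8\sqrt\eps\,(\|u'\|_A+\|u'+mu\|_A)$. Thus
$$
\|u\|_{V,A}\le|c|\sqrt\mu+\|u-c\|_{V,A}
\le\sqrt\eps\,\big(10\|u'\|_A+8\|u'+mu\|_A\big),
$$
and the Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{twosided}}

Let $u\in H^1(\Gamma)$, and let $\mathcal F$ be a family of pieces each
of which satisfies $e_A\le\tau$ or $u(x_A)=0$. We claim that
\begin{equation}\label{eq:key}
\sum_{A\in\mathcal F}\|u\|_{V,A}^2\le\E_\tau[u].
\end{equation}
Lemmas \ref{hardy} and \ref{local} bound all terms except that of $A_0$
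in the case $e_{A_0}\le\tau$, $\int_{A_0}V>0$. In that case let
$\bar u$ be the mean of $u$ over $A_0$ with respect to $V\,dx$. The
mean is the closest constant to $u$, so by \eqref{eq:psi} and Lemma
\ref{hardy}
$$
\|u\|_{V,A_0}^2=\|\bar u\|_{V,A_0}^2+\|u-\bar u\|_{V,A_0}^2
\le\delta\,\E_\tau[u]+4\eps\|u'\|_{A_0}^2.
$$
Both $\int|u'|^2$ and, by \eqref{eq:gsr}, $\int|u'+mu|^2$ are at most
$\E_\tau[u]$. Summing over the pieces we obtain \eqref{eq:key}, because
$328\eps+\delta<1$.

In particular, $\int Vu^2\le\E_\tau[u]$ if $u(x_A)=0$ for all $A$ with
$e_A>\tau$. These conditions define a subspace of codimension at most
$\#\{A:e_A>\tau\}$, and \eqref{eq:upper} follows.

To prove \eqref{eq:lower}, let $b$ be the number of pieces with
$\tau<e_A\le2\tau$. Let $W$ equal $V$ on these pieces and zero
elsewhere. By \eqref{eq:key} at the energy $2\tau$ we have
$\int Wu^2\le\E_{2\tau}[u]\le2\E_\tau[u]$. Hence the operator
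$K:=W^{1/2}(-\Delta+\tau)^{-1}W^{1/2}$ satisfies $0\le K\le2$. The $b$
functions $f_A:=(\int_AV)^{-1/2}V^{1/2}\chi_A$ are orthonormal, and
$(f_A,Kf_A)=\Psi_A(\tau)>\delta$. Suppose the compression of $K$ to
their span has $\nu$ eigenvalues larger than $\delta/2$. Taking its
trace we find $\delta b\le2\nu+\delta b/2$. By the Birman-Schwinger
principle,
$$
b\le\frac{4\nu}\delta\le\frac4\delta\,N(\tau,2W/\delta)\le\frac4\delta\,N(\tau,2V/\delta),
$$
which is \eqref{eq:lower}. Finally, \eqref{eq:twosided} follows by
integrating \eqref{eq:upper} and \eqref{eq:lower} against
$\gamma\tau^{\gamma-1}d\tau$. \qed

\section{Sobolev inequalities and moments of eigenvalues}\label{sec:sobolev}

\subsection{Duality}

For $p\ge1$ we introduce
\begin{equation}\label{eq:dual}
\|u\|_*^2:=\|u^2w^{-1/p}\|_{L_{p'}(\Gamma)}
=\sup\left\{\int Vu^2:\ V\text{ simple},\ \int V^pw\le1\right\}
\end{equation}
and the Sobolev constant $S(\tau):=\sup_u\|u\|_*^2/\E_\tau[u]$. By
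\eqref{eq:dual} the suprema over $H^1(\Gamma)$ and over $H^1_c(\Gamma)$
agree. The following lemma uses the Dirac-potential and duality
arguments of \cite[Rem.~2.12 and Prop.~7.2]{EFK}.

\begin{lemma}\label{necessary}
Let $\Gamma$ be a metric graph, $\gamma\ge0$ and $p>0$. If
\eqref{eq:ltw} holds for all $V$, then $p\ge1$ and
\begin{equation}\label{eq:nec}
\tau^\gamma\|u\|_*^{2p}\le C\,\E_\tau[u]^p,\qquad u\in H^1(\Gamma),\ \tau>0.
\end{equation}
If $w=\br x^a$ and \eqref{eq:ltw} holds for symmetric $V$, then $p\ge1$
and \eqref{eq:nec} holds for symmetric $u$.
\end{lemma}

\begin{proof}
If $V$ is simple and $\alpha\int Vu^2>\E_\tau[u]$, then
$E_1(\alpha V)\ge\tau$ and so $\tau^\gamma\le C\alpha^p\int V^pw$.
Taking the infimum over $\alpha$ gives
$$
\tau^\gamma\Big(\int Vu^2\Big)^p\le C\,\E_\tau[u]^p\int V^pw.
$$
Choose $u=1$ on a bounded set of positive measure on which $w$ is
bounded, and let $V$ be the characteristic function of a subset whose
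measure tends to zero. This forces $p\ge1$, and then \eqref{eq:nec}
follows from \eqref{eq:dual}. In the symmetric case we take small balls
around $o$ as the subsets, and note that symmetric $V$ suffice in
\eqref{eq:dual} when $u$ and $w$ are symmetric.
\end{proof}

\subsection{A weighted Sobolev inequality}

After the substitution $u=hf$ the next statement is a Hardy inequality
with unequal exponents. For discrete trees such a characterization is
known from \cite{ARS}. We give a direct proof, using Maz'ya's
truncation method \cite{M}.

\begin{proposition}\label{sobolev}
On any metric tree, $M(\tau)\le S(\tau)\le12\,p\,M(\tau)$.
\end{proposition}

\begin{proof}
For $p=1$ we have $S=M$, because $G_\tau(x,x)$ is the supremum of
$u(x)^2/\E_\tau[u]$ over a countable dense set of functions $u$.

Let $p>1$. The choice $u=G_\tau(x,\cdot)$ shows that $M\le S$. Assume
now that $M=M(\tau)$ is finite, and put
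$$
d\sigma:=h^{2p'}w^{1-p'}dx,\qquad
Q[f]:=\E_\tau[hf]=\int_\Gamma h^2|f'|^2\,dx+\frac{f(o)^2}{R(o)}.
$$
By Lemma \ref{green}, $\sigma(\Gamma_x)\le(M/R(x))^{p'}$ for all $x$.
In particular $\sigma$ is finite. We have to show that
$\|f^2\|_{L_{p'}(\sigma)}\le12pMQ[f]$ for $f\in H^1_c(\Gamma)$.

Suppose first that $f\ge1$ on a measurable set $X$. By Fubini's theorem
and the Schwarz inequality,
$$
\sigma(X)\le\int_Xf\,d\sigma
=f(o)\sigma(X)+\int_\Gamma f'(x)\,\sigma(X\cap\Gamma_x)\,dx\le(Q[f]\,J)^{1/2},
$$
where
\begin{align*}
J&:=R(o)\sigma(X)^2+\int_\Gamma\sigma(X\cap\Gamma_x)^2\,\frac{dx}{h(x)^2}\\
&=\int_X\Big(R(o)\sigma(X)+\int_{[o,y]}\sigma(X\cap\Gamma_x)\,dR(x)\Big)d\sigma(y)\\
&\le\sigma(X)\int_0^\infty\min\{\sigma(X),(M/t)^{p'}\}\,dt
=pM\sigma(X)^{1+1/p}.
\end{align*}
Hence
\begin{equation}\label{eq:cap}
\sigma(X)^{1/p'}\le pMQ[f].
\end{equation}

For general $f$ and $n\in\Z$ put $f_n:=\min\{(|f|-2^n)_+,2^n\}$ and
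$X_n:=\{|f|\ge2^{n+1}\}$. Then $\sum_nQ[f_n]\le Q[f]$ and
$f^2\le12\sum_n4^n\chi_{X_n}$. Applying \eqref{eq:cap} to $2^{-n}f_n$
and $X_n$ we obtain
\[
\|f^2\|_{L_{p'}(\sigma)}\le12\sum_n4^n\sigma(X_n)^{1/p'}\le12pMQ[f].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

For $\tau\le\tau'$ one has
$S(\tau')\le S(\tau)\le(\tau'/\tau)S(\tau')$. Thus $S$ is either
identically infinite, in which case \eqref{eq:master} is trivial, or
finite, continuous and non-increasing. Assume the latter.

Let $V$ be simple and choose an adapted partition. By \eqref{eq:psi},
the Schwarz inequality and \eqref{eq:dual},
$$
\Psi_A(\tau)\le\sup_v\frac{\int_AVv^2}{\E_\tau[v]}
\le S(\tau)\Big(\int_AV^pw\Big)^{1/p}.
$$
If $e_A>0$, the choice $\tau=e_A$ gives
$S(e_A)^{-p}\le\delta^{-p}\int_AV^pw$. By \eqref{eq:upper} and the
monotonicity of $S$,
\begin{equation}\label{eq:sumS}
\sum_{E_j>0}S(E_j)^{-p}\le\sum_{e_A>0}S(e_A)^{-p}\le1600^p\int_\Gamma V^pw\,dx.
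\end{equation}

Now let $\int V_+^pw<\infty$ and let simple $V_n$ increase to $V_+$.
Since $\int(V_+-V_n)^pw\to0$ and $S$ is finite, $V_+$ is relatively
form compact, and the $E_j(V_+)$ are finite. By \eqref{eq:approx} and
Fatou's lemma the bound of the first sum in \eqref{eq:sumS} extends to
$V$, with $V_+$ on the right. Proposition \ref{sobolev} turns it into
\eqref{eq:master}.

Since $\tau^\gamma\le M_\gamma M(\tau)^{-p}$, we obtain \eqref{eq:ltw}
with $C=c_pM_\gamma$ whenever $M_\gamma<\infty$. Conversely, if
\eqref{eq:ltw} holds, then
$\tau^\gamma M(\tau)^p\le\tau^\gamma S(\tau)^p\le C$ by Lemma
\ref{necessary}. \qed

\section{Eigenvalue estimates under growth conditions}\label{sec:growth}

\subsection{Power weights}

From now on $w=\br x^a$ and $p=\gamma+(1+a)/2$, so that
$2\gamma=2p-1-a$. By Lemma \ref{necessary} the condition $p\ge1$, that
is, $\gamma\ge(1-a)/2$, is always necessary, and we assume it. For a
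point $x$ of a tree and $\tau=\kappa^2$ we abbreviate
$$
r:=\br x,\qquad\xi:=\kappa r,\qquad G:=G_\tau(x,x).
$$
If $p>1$ we put $s:=a/(p-1)$ and
$$
I:=\int_{\Gamma_x}h_x(y)^{2p'}\br y^{-s}\,dy,\qquad
\Theta:=\kappa^{2\gamma}G^pI^{p-1}.
$$
If $p=1$ we put $\Theta:=\kappa^{2\gamma}Gr^{-a}=\xi^{2\gamma}G/r$. By
Theorem \ref{criterion}, inequality \eqref{eq:lt} holds if $\Theta$ is
bounded uniformly in $x$ and $\kappa$.

Since $h_x\le1$ and $\kappa^2\int h_x^2\le1/G$, we have for $\ell>0$
\begin{equation}\label{eq:tail}
\int_{\br y\ge\ell}h_x^{2p'}\br y^{-s}\,dy\le\frac{\ell^{-s}}{\kappa^2G}.
\end{equation}
With $\ell=r$ this gives $\Theta\le\kappa G\,\xi^{-a}\le\xi^{-a}$,
which is also true for $p=1$. \emph{It therefore suffices to bound
$\Theta$ for $\xi\le1$.}

\subsection{Proof of Theorem \ref{uniform}}\label{sec:uniform}

Put $\Lambda(\xi):=\int_1^{2/\xi}t^{1-d}\,dt$. For $\xi\le1$ this is
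comparable to $\xi^{d-2}$ if $d<2$, to $\log(2/\xi)$ if $d=2$, and to
$1$ if $d>2$.

\begin{lemma}\label{flow}
Let $\Gamma$ have uniform dimension $d$ and let $\xi\le1$. Then
$u(x)^2\lesssim r\Lambda(\xi)\,\E_\tau[u;\Gamma_x]$ for all
$u\in H^1(\Gamma)$. In particular $G\lesssim r\Lambda(\xi)$ and, if $x$
is not a vertex, $1/m(x)\lesssim r\Lambda(\xi)$.
\end{lemma}

\begin{proof}
The set $\Sigma:=\{y\in\Gamma_x:\br y=2/\kappa\}$ has
$n\asymp\xi^{1-d}$ elements. For $z\in\Gamma_x$ let
$\theta(z):=\#(\Sigma\cap\Gamma_z)/n$. Then
$$
u(x)=\frac1n\sum_{y\in\Sigma}u(y)-\int_{\Gamma_x}\theta u'\,dz.
$$
We have $\theta(z)\lesssim(r/\br z)^{d-1}$, and for
$r\le t\le2/\kappa$ the values of $\theta$ on $\{\br z=t\}$ add up to
one. Hence $\int\theta^2\lesssim r\Lambda(\xi)$, which bounds the
second term. A tree of uniform dimension has no dead ends. So by
\eqref{eq:sphere} the square of the first term is at most
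$(n\kappa)^{-1}\E_\tau[u;\Gamma_x]$, and
$(n\kappa)^{-1}\asymp r\xi^{d-2}\lesssim r\Lambda(\xi)$.
\end{proof}

The second condition in \eqref{eq:range} is equivalent to
$2\gamma\ge p(2-d)$.

\emph{Sufficiency for $d\le2$.} Since $m\ge\kappa$, we have
$h_x(y)\le e^{-\kappa(\br y-r)}$ on $\Gamma_x$. Thus for $\xi\le1$
$$
I\lesssim r^{1-s}B(\xi),\qquad B(\xi):=\int_1^\infty t^{d-1-s}e^{-\xi t}\,dt.
$$
Together with Lemma \ref{flow} this gives
\begin{equation}\label{eq:theta}
\Theta\lesssim\xi^{2\gamma}\Lambda(\xi)^pB(\xi)^{p-1},
\end{equation}
where the last factor is absent for $p=1$. If $p=1$ or $s>d$, that
factor is bounded. Then so is $\Theta$, because $2\gamma\ge p(2-d)$,
and $\gamma>0$ when $d=2$.

If $p>1$ and $s\le d$, then $B(\xi)\lesssim\xi^{s-d}$, with an extra
factor $\log(2/\xi)$ for $s=d$. Up to logarithms, the right side of
\eqref{eq:theta} is $\xi$ to the power
$$
2\gamma+p(d-2)+a-d(p-1)=d-1.
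$$
This is enough if $d>1$. For $d=1$ a logarithm occurs only if $s=1$,
which is the excluded case $a>0$, $\gamma=(1+a)/2$.

For $d=2$ and $\gamma=0$ we have $p=1$ or $s>2$. As $\xi\ge\kappa$,
\eqref{eq:theta} then shows that $M(\tau)\lesssim\log(2+1/\tau)$. With
\eqref{eq:master} this proves the claim of Remark \ref{log}.

\emph{Sufficiency for $d>2$.} Now $G\lesssim r$, which settles $p=1$.
Moreover $m(y)\gtrsim1/\br y$ almost everywhere, by Lemma \ref{flow} if
$\kappa\br y\le1$ and by $m\ge\kappa$ otherwise. From \eqref{eq:gsr} we
get $\int m^2u^2\le4\E_\tau[u]$, and with $u=h_x$ it follows that
$$
\int_\Gamma h_x^2\,(\kappa^2+\br y^{-2})\,dy\lesssim1/G.
$$
Distinguishing $s\le2$ and $s\ge2$ we see that on $\Gamma_x$
$$
\br y^{-s}\le\max\{\kappa^{s-2},r^{2-s}\}\,(\kappa^2+\br y^{-2}).
$$
Since $(2-s)(p-1)=2\gamma-1$, we conclude that
$\Theta\lesssim\max\{\kappa G,\ \xi^{2\gamma}G/r\}\lesssim1$.

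\emph{Necessity.} We insert symmetric functions into \eqref{eq:nec}.
For $d<2$ take $u=(1-\kappa|x|)_+$ and let $\kappa\to0$. Then
$\E_\tau[u]\lesssim\kappa^{2-d}$ and $\|u\|_*\gtrsim1$, so
$2\gamma\ge p(2-d)$. If $d=1$, $a>0$ and $\gamma=(1+a)/2$, the powers
of $\kappa$ cancel. But then $s=1$ and $\|u\|_*\to\infty$, so
\eqref{eq:nec} fails. If $d=2$ and $\gamma=0$, take
$u=(1-\log\br x/\log n)_+$. Then $\int|u'|^2\lesssim1/\log n$ and
$\|u\|_*\gtrsim1$. Letting first $\tau\to0$ and then $n\to\infty$
contradicts \eqref{eq:nec}. \qed

\subsection{Proof of Theorem \ref{irregular}}

We treat both parts together. Put
$$
(\beta,a_*):=(2d,\,p)\ \text{ in Part (1)},\qquad
(\beta,a_*):=(d+1,\,1)\ \text{ in Part (2)}.
$$
Apart from $p\ge1$, the conditions of the theorem say that
\begin{equation}\label{eq:cond}
p\le\beta\gamma\quad\text{and}\quad a\le a_*,\quad\text{with at least one strict inequality.}
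\end{equation}
For $\kappa\le1$ we introduce the length $L:=\kappa^{-2/\beta}$, which
satisfies $1\le L\le1/\kappa$, and the function
$$
F(L):=L^{p-\beta\gamma}\Big(\int_{|y|<L}\br y^{-s}\,dy\Big)^{p-1}.
$$
Again the last factor is absent for $p=1$.

\begin{lemma}\label{F}
If $\vol\{|y|<t\}\asymp t^d$ for $t\ge1$, then $F$ is bounded on
$[1,\infty)$ if and only if \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
For $p=1$ boundedness means $1\le\beta\gamma$, and this implies
$a=1-2\gamma<1=a_*$. Let $p>1$. Integration by parts shows that the
integral in $F$ is comparable to $\int_1^{2L}t^{d-1-s}dt$. In both
parts one has the identity
$$
p-\beta\gamma+(d-s)(p-1)=(\beta/2-1)(a-a_*).
$$
So for $s\ne d$ the function $F$ is comparable to the larger of
$L^{p-\beta\gamma}$ and $L^{(\beta/2-1)(a-a_*)}$, and these two
exponents differ. For $s=d$ they coincide, and there is an extra factor
$(\log2L)^{p-1}$. Since $\beta>2$, the lemma follows.
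\end{proof}

The volume condition of the lemma holds in both classes of graphs.

\emph{Necessity.} For Part (1) let $\Gamma$ be the comb obtained from
$[0,\infty)$ by attaching a half-line at each point $n^{1/(d-1)}$,
$n\ge1$. For Part (2) attach instead a segment of length one at each
point $n^{1/d}$. These graphs belong to the respective classes.

Put $u(t):=(1-t/(2L))_+$ on $[0,\infty)$. Continue $u$ by constants on
the segments, and on the attached half-lines by multiples of
$e^{-\kappa|y|}$. In the two cases
$$
\E_\tau[u]\lesssim L^{-1}+\kappa^2L+\kappa L^{d-1}
\qquad\text{and}\qquad
\E_\tau[u]\lesssim L^{-1}+\kappa^2L^d,
$$
respectively. Either way $\E_\tau[u]\lesssim1/L$. Moreover $u\gtrsim1$
on $\{|y|<L\}$. Hence \eqref{eq:nec} forces $F$ to be bounded, and
\eqref{eq:cond} follows from Lemma \ref{F}.

\emph{Sufficiency.} In Part (2) we may assume that $\Gamma$ is a tree,
possibly with dead ends. Indeed, on each edge $|x|$ is either monotone
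or has one interior maximum, and we cut the graph at these maxima. At
each vertex other than $o$ we then detach all but one of the edges
along which $|x|$ increases towards that vertex. This produces a tree
with the same measure and the same function $|x|$. The form domain has
become larger, so the $E_j$ have not decreased.

Let $\xi\le1$, and hence $\kappa\le1$. We claim that
$g:=G_\tau(o,o)\lesssim L$. To see this we may assume $g\ge4$. Since
$\E_\tau[h]=1/g$, we have $1-h(y)\le(|y|/g)^{1/2}\le1/2$ for
$|y|\le g/4$. In Part (1), \eqref{eq:sphere} with $t=g/4$ now gives
$\kappa g^{d-1}\lesssim1/g$. In Part (2), $\kappa^2\int h^2\le1/g$
gives $\kappa^2g^d\lesssim1/g$. This proves the claim, and by Lemma
\ref{green}
$$
G\lesssim\ell:=\max\{r,L\},\qquad\eta:=\kappa\ell\le1.
$$

For $p=1$ we obtain $\Theta\lesssim\xi^{2\gamma}+F(L)\lesssim1$. For
$p>1$ we split $I=I_1+I_2$ according to whether $\br y<\ell$ or
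$\br y\ge\ell$. The term $I_1$ vanishes unless $\ell=L$, and then
$$
\kappa^{2\gamma}G^pI_1^{p-1}\lesssim F(L)\lesssim1.
$$
In Part (2) we use \eqref{eq:tail} and $a\le1$ to get
$$
\kappa^{2\gamma}G^pI_2^{p-1}\le\kappa G\,\eta^{-a}\lesssim\eta^{1-a}\le1.
$$
In Part (1) we apply \eqref{eq:sphere} to $h_x$ for
$\ell\le\br y\le1/\kappa$, and \eqref{eq:tail} for
$\br y\ge1/\kappa$. This gives
$$
I_2\le\frac1{\kappa G}\int_\ell^{1/\kappa}t^{-s}\,dt+\frac{\kappa^{s-2}}G
=\frac{\kappa^{s-2}}G\Big(1+\int_\eta^1t^{-s}\,dt\Big),
$$
and therefore
$$
\kappa^{2\gamma}G^pI_2^{p-1}\lesssim\eta\,\Big(1+\int_\eta^1t^{-s}\,dt\Big)^{p-1}.
$$
For $s\le1$ the right side is bounded. For $s>1$ it is at most a
constant times $\eta^{1-(s-1)(p-1)}=\eta^{p-a}\le1$. Thus $\Theta$ is
bounded in all cases, and Theorem \ref{criterion} yields
\eqref{eq:lt}. \qed

\end{document}
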